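\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\val}{val}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Parrafo}[Thm]{\ }
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

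\title{Contact loci and the exact convergence to Hironaka's order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The irreducible components of the contact loci at a singular point give a sequence of rational numbers $\delta_m$ which tends to Hironaka's order. We determine exactly which sequences occur as the error in this approximation, in characteristic zero and over any other algebraically closed field where log resolutions exist. In particular, we characterize the sets of integers $m$ for which the $m$-th contact locus computes Hironaka's order.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In characteristic zero, the resolutions of singularities provided by Hironaka's theorem \cite{Hir} can be produced by algorithms, which choose each center by maximizing a string of numerical invariants. If the string starts with the multiplicity, as in \cite{V}, then its next entry is a rational number, {\em Hironaka's order} $\ord^{(d)}_X(\xi)$. This number is defined by means of local presentations, but it can also be recovered from the arcs through the point $\xi$. Our subject is the precise way in which the irreducible components of the contact loci at $\xi$ approximate it.

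\bigskip
\noindent{\bf Hironaka's order function and the $\Q$-persistence}
\medskip

Let $X$ be a variety of dimension $d$ over a perfect field $k$, and let $\xi$ be a singular closed point of maximum multiplicity. An arc $\varphi$ centered at $\xi$ has an order $\nu_t(\varphi)=\nu_t(\varphi(\fm_\xi))$ and a Nash multiplicity sequence, introduced by Lejeune-Jalabert \cite{LJ} and Hickel \cite{Hic}. The index of the first drop in that sequence is the {\em persistence} $\rho_\varphi$. The {\em $\Q$-persistence} and its normalization are
$$r_\varphi=\lim_{n\to\infty}\frac{\rho_{\varphi(t^n)}}{n},\qquad \bar r_\varphi=\frac{r_\varphi}{\nu_t(\varphi)}.$$
Bravo, Encinas and Pascual-Escudero proved in \cite{BEP1,BEP2} that $\ord^{(d)}_X(\xi)$ is the least value of $\bar r$. Further properties of the persistence can be found in \cite{BE,BBE}.

In \cite{BEP}, Bravo, Encinas and Pascual-Escudero considered the contact loci $\Cont^{\ge m}(\fm_\xi)=\{\varphi:\nu_t(\varphi)\ge m\}$ and the numbers
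$$\delta_m=\inf\{\bar r_\psi:\ \psi\text{ is the generic point of a fat component of }\Cont^{\ge m}(\fm_\xi)\}.$$
Their main result is the following.

\begin{Thm}[{\cite[Theorems 7.1 and 7.3]{BEP}}]\label{source}
The sequence $\delta_m$ converges to $\ord^{(d)}_X(\xi)$. It takes this value whenever $m$ is a multiple of the order of $\fm_\xi$ along some exceptional prime divisor of the normalized blow up of $\xi$.
\end{Thm}

They also showed that equality can fail for infinitely many $m$ \cite[Example 7.2]{BEP}. This leaves two questions: what is the error $\delta_m-\ord^{(d)}_X(\xi)$, and for which $m$ does it vanish? The difficulty is that a log resolution only gives candidates for the irreducible components. Selecting the actual components among them is a problem of Nash type (see \cite{ELM,EN}).

\bigskip
\noindent{\bf Results}
\medskip

We show that the error obeys three arithmetic conditions, and no others.

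\begin{Def}\label{admissible}
Let $N\geq 1$. A sequence $(\eps_m)_{m\ge1}$ is {\em $N$-admissible} if there are $a_m\in\Q_{\ge0}$ and $h_m\in\Z_{\ge0}$ such that:
\begin{enumerate}
\item[(A1)] $\eps_m=\dfrac{a_m}{m+h_m}$ for all $m$, and $(a_{m+N},h_{m+N})=(a_m,h_m)$ for all large $m$;
\item[(A2)] $\eps_n\le\eps_m$ if $m\le n\le m+h_m$, and also if $n$ is a multiple of $m+h_m$;
\item[(A3)] $h_\infty:=\limsup h_m<N$, and $\eps_{lN-i}=0$ for all $l\ge1$ and $0\le i\le h_\infty$.
\end{enumerate}
It is {\em admissible} if it is $N$-admissible for some $N$.
\end{Def}

\noindent{\bf Theorem \ref{necessity}.} {\em Assume that log resolutions exist in dimension $d$ over $\bar k$, as is the case if $k$ has characteristic zero or $d\le3$. Then the sequence $\delta_m-\ord^{(d)}_X(\xi)$ is $N$-admissible, for an integer $N$ which can be read from a log resolution.}
\medskip

Thus the limit in Theorem \ref{source} is replaced by an exact formula
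$$\delta_m=\ord^{(d)}_X(\xi)+\frac{a_m}{m+h_m}$$
with eventually periodic $a_m$ and $h_m$. The converse holds in every characteristic.
\medskip

\noindent{\bf Theorem \ref{sufficiency}.} {\em Let $k$ be algebraically closed and let $(\eps_m)$ be admissible. For every large $d$, and then for every large $\omega\in\Q$, there are a $d$-dimensional variety $X$ over $k$ and a singular closed point $\xi$ of maximum multiplicity such that
$$\ord^{(d)}_X(\xi)=\omega\qquad\text{and}\qquad\delta_m=\omega+\eps_m\quad\text{for all }m\ge1.$$
If the last equality is only required for large $m$, then any $d\ge5$ can be used.}
\medskip

Together, the two theorems answer the second question.
\medskip

\noindent{\bf Corollary \ref{sets}.} {\em A set $M$ of positive integers equals $\{m:\delta_m=\ord^{(d)}_X(\xi)\}$ for some complex singularity $(X,\xi)$ if and only if there are integers $N>h\ge0$ such that:
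\begin{enumerate}
\item[(M1)] for all large $m$, one has $m\in M$ if and only if $m+N\in M$;
\item[(M2)] $lN-i\in M$ for all $l\ge1$ and $0\le i\le h$;
\item[(M3)] for each $m\in M$ there is $n\ge m$ such that $M$ contains $m,m+1,\dots,n$ and all the multiples of $n$, and one can take $n\le m+h$ if $m$ is large.
\end{enumerate}}
\medskip

For instance, the set of integers congruent to $0$, $5$ or $9$ modulo $10$ occurs. The set of those congruent to $0$, $4$ or $5$ does not, even after changing finitely many elements.

In positive characteristic and dimension at least four, Theorem \ref{necessity} is conditional on log resolution. Proofs of resolution in positive characteristic have recently been announced (see \cite{JS,Tian}), and we do not rely on them. The varieties in Theorem \ref{sufficiency} are irreducible but not normal, and we do not claim that their dimension is the least possible.

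The main step in Theorem \ref{necessity} is Proposition \ref{splitting}. It says that a vector of contact orders which gives an irreducible component continues to give one, at the corresponding lower level, when its entries are decreased. The proof uses families of arcs with two colliding base points. Such families come from the factorization structure of Kapranov and Vasserot \cite{KV}, and their finite dimensional model is an adaptation of Drinfeld's \cite{Dr}. Budur \cite{Bu} has combined these two tools to define a product on the cohomology of formal loop spaces. Here they are combined with Reguera's curve selection lemma and Krull's principal ideal theorem.

\bigskip
\noindent{\bf On the organization of the paper}
\medskip

Section \ref{prelim} collects the results that we quote. Section \ref{split} contains the splitting argument, which is applied in Section \ref{periodicity} to prove Theorem \ref{necessity}. In Section \ref{toric} we construct some toric germs, and in Section \ref{realization} we glue them to prove Theorem \ref{sufficiency} and Corollary \ref{sets}.

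\section{Arcs, contact loci and the $\Q$-persistence}\label{prelim}

Varieties are irreducible, and $\cL(X)$ is the arc space of $X$. A {\em maximal point} of a scheme is the generic point of an irreducible component. An arc $\Spec K[[t]]\to X$ is {\em fat} if it sends the generic point to a maximal point of $X$. A generization of a fat arc is fat and lies on the same component of $X$. The order of an ideal along an arc does not increase under generization.

\bigskip
\noindent{\bf Curve selection}
\medskip

The generic point of an irreducible cylinder in the arc space of a smooth variety is a {\em stable point}. So is its image under a proper birational morphism \cite[Corollary 11.11]{dFD}. We only need the following property of such points.

\begin{Thm}[{\cite[Corollary 4.8]{Re}}]\label{csl}
Let $X$ be a variety over a perfect field, let $\psi\in\cL(X)$ be a stable point, and let $C\subset\cL(X)$ be an irreducible closed set strictly containing $\overline{\{\psi\}}$. Then, for some field $K$, there is a morphism $\Spec K[[s]]\to C$ which sends the closed point to $\psi$ and the generic point to a different point.
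\end{Thm}

\noindent{\bf Computing the $\Q$-persistence}

\begin{Parrafo}\label{facts}
The following facts can be found in \cite[Remark 2.8, \S5.1, Theorems 0.1 and 6.2]{BEP}. They rest on \cite{V,BEP1,BEP2}.
\begin{enumerate}
\item[(a)] The order and the $\Q$-persistence of an arc are unchanged by \'etale morphisms.
\item[(b)] Let $S\subset B$ be a finite extension, where $S$ is a smooth domain and $B$ is reduced and torsion free over $S$. Suppose that the rank of $B$ over $S$ equals the multiplicity of $\Spec B$ at $\xi$. Write $B=S[\theta_1,\dots,\theta_e]$, and let $f_i\in S[U]$ be the minimal polynomial of $\theta_i$, of degree $n_i$. Then, for an arc $\varphi$ centered at $\xi$,
$$r_\varphi=\min_{i,\ |\alpha|<n_i}\frac{\nu_t\big(\varphi((\partial^\alpha f_i)(\theta_i))\big)}{n_i-|\alpha|}.$$
Here the $\partial^\alpha$ are the Hasse derivatives with respect to $U$ and to \'etale coordinates on $S$.
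\item[(c)] Every $(X,\xi)$ has an \'etale neighborhood $X'=\Spec B$ as in (b). There are an integer $b\ge1$ and an ideal $I\subset B$, non-zero on every component of $X'$, such that $r_\varphi=\nu_t(\varphi(I))/b$.
\item[(d)] One has $\bar r_\varphi\ge\ord^{(d)}_X(\xi)$, with equality for some fat arc.
\end{enumerate}
\end{Parrafo}

\section{Splitting arcs}\label{split}

In this section $X$ is an affine variety of dimension $d$ over an algebraically closed field $k$, and $\fm$ is the ideal of a closed point. We write $\Cont^{\ge m}$ for $\Cont^{\ge m}(\fm)$. Let $Y\to X$ be proper and birational with $Y$ smooth, and let $\sum H_i$ be a simple normal crossing divisor with $\fm\cO_Y=\cO_Y(-\sum c_iH_i)$, where $c_i\ge0$.

Let $J$ be a set of indices and let $Z$ be a connected component of $\bigcap_{i\in J}H_i$. For $\alpha\in\Z_{\ge0}^J$ set $c(\alpha)=\sum\alpha_ic_i$, and put $\alpha_i=0$ for $i\notin J$. If $\alpha\ne0$, let $Z_\alpha$ be the connected component of $\bigcap_{\alpha_i>0}H_i$ that contains $Z$. The arcs of $Y$ with center in $Z_\alpha$ and order $\alpha_i$ along each $H_i$ form an irreducible cylinder $C_{Z,\alpha}$, as in \cite[\S2]{ELM}. Let $\psi_{Z,\alpha}\in\cL(X)$ be the image of its generic point. It is a fat stable point of order $c(\alpha)$.

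Fat arcs lift uniquely to $Y$. Hence each fat arc in $\Cont^{\ge m}$ is a specialization of some $\psi_{Z,\alpha}$ of the same order, and {\em every fat maximal point of $\Cont^{\ge m}$ is of the form $\psi_{Z,\alpha}$}. We now fix $Z$ and drop it from the notation.

\begin{Lemma}\label{family}
Let $\alpha,\beta\in\Z_{\ge0}^J$ with $\alpha\ne0$. There are a field $K$ and a morphism $\gamma:\Spec K[[u,t]]\to X$ such that:
\begin{enumerate}
\item[(i)] the arc obtained by setting $u=0$ is $\psi_{\alpha+\beta}$;
\item[(ii)] the arc obtained from the inclusion $K[[u,t]]\subset K((u))[[t]]$ is $\psi_\alpha$;
\item[(iii)] $\gamma^*\fm$ is generated by $t^{c(\alpha)}(t-u)^{c(\beta)}$.
\end{enumerate}
In particular, $\psi_\alpha$ is a proper generization of $\psi_{\alpha+\beta}$ if $\beta\ne0$.
\end{Lemma}

\begin{proof}
Near the generic point of $Z_{\alpha+\beta}$ choose \'etale coordinates $z_1,\dots,z_d$ such that, after renumbering, $H_i=\{z_i=0\}$ whenever $\alpha_i+\beta_i>0$. Over its residue field $K$, the generic arc of $C_{\alpha+\beta}$ satisfies $z_i=t^{\alpha_i+\beta_i}g_i(t)$, and the coefficients of the series $g_i$ are algebraically independent over $k$. By Hensel's lemma this arc extends to a morphism $\Spec K[[u,t]]\to Y$ with
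$$z_i=t^{\alpha_i}(t-u)^{\beta_i}g_i(t).$$
This gives (i) and (iii). The induced $K((u))$-arc lies in $C_\alpha$. The coefficients of the series $(t-u)^{\beta_i}g_i(t)$ come from those of the $g_i$ by an invertible triangular substitution over $k(u)$, so they are algebraically independent. Since the coordinates are \'etale, this arc is the generic point of $C_\alpha$.
\end{proof}

\begin{Prop}\label{splitting}
Let $\alpha,\beta\in\Z_{\ge0}^J$ and $1\le m\le c(\alpha)$. If $\psi_{\alpha+\beta}$ is a maximal point of $\Cont^{\ge m+c(\beta)}$, then $\psi_\alpha$ is a maximal point of $\Cont^{\ge m}$.
\end{Prop}

\begin{proof}
Embed $X$ in $\A^d\times\A^e$, with coordinates $(x,y)$, in such a way that there are equations $F=(F_1,\dots,F_e)$ vanishing on $X$ for which $\Delta=\det(\partial F/\partial y)$ is not identically zero on $X$. Then $X$ is an irreducible component of $X^+=\{F=0\}$, so the fat arcs of $X$ have the same generizations in $\cL(X)$ and in $\cL(X^+)$. We keep the letter $\fm$ for the ideal of the point in $X^+$. Put $m'=c(\beta)$, and let $\ell$ be the order of $\Delta$ along $\psi_{\alpha+\beta}$.

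\medskip
\noindent{\em Step 1: a finite dimensional model.} For a $k$-algebra $R$ and a monic $Q\in R[t]$, write $R_Q=\varprojlim R[t]/(Q^n)$. Let $\cW(R)$ be the set of triples $(u,q,\gamma)$, where $u\in R$, the polynomial $q\in R[t]$ is monic of degree $\ell$, and $\gamma\in X^+(R_Q)$ for $Q=t^m(t-u)^{m'}q$, subject to
\begin{equation}\label{conditions}
\Delta(\gamma)\in qR_Q^\times,\qquad\gamma^*\fm\subset t^m(t-u)^{m'}R_Q.
\end{equation}
We claim that $\cW$ is represented by $T\times\A^\infty$, where $T$ is of finite type over $k$ and $u$ is a function on $T$. The argument is that of \cite[\S\S2--3]{Dr}.

Every pair $(x,y)\in R_Q^{d+e}$ can be written uniquely as
$$x=\bar x+qQ^2x',\qquad y=\bar y+Q^2y',$$
where $\bar x$ and $\bar y$ are polynomial vectors of degrees less than $\deg qQ^2$ and $\deg Q^2$. Conditions \eqref{conditions} involve only $(u,q,\bar x,\bar y)$, and they are locally closed conditions on these finitely many coefficients. Assume that they hold. Write $\Delta(\bar x,\bar y)=q\eta$ with $\eta\in R_Q^\times$, and let $G$ be the adjugate of the matrix $F_y(\bar x,\bar y)$. Taylor's formula gives
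$$GF(x,y)=GF(\bar x,\bar y)+qQ^2\big(GF_x(\bar x,\bar y)x'+\eta y'+QE(x',y')\big)$$
for a polynomial map $E$. Multiplication by $G$ is injective, because $q$ is not a zero divisor in $R_Q$. So the equation $F(x,y)=0$ imposes the closed condition that $qQ^2$ divide $GF(\bar x,\bar y)$. When this holds, successive approximation gives exactly one solution $y'$ for each $x'$. The coefficients of the $Q$-adic digits of $x'$ are thus free coordinates, which proves the claim.

The maps $R_Q\to R[[t]]$ define a morphism $\mathrm{ev}:\cW\to\cL(X^+)$.

\medskip
\noindent{\em Step 2: two points of $\cW$.} Take $\gamma$ as in Lemma \ref{family}. By Weierstrass preparation, $\Delta(\gamma)$ is a unit times a distinguished polynomial $q\in K[[u]][t]$ of degree $\ell$. Then $Q$ is also distinguished, and $K[[u]]_Q=K[[u,t]]$. So $(u,q,\gamma)$ is a morphism $\Spec K[[u]]\to\cW$. Let $w_0$ and $w_1$ be the images of the closed point and of the generic point. They are distinct, since $u$ vanishes only at the first. Their images under $\mathrm{ev}$ are $\psi_{\alpha+\beta}$ and $\psi_\alpha$.

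We check that $w_0$ is a maximal point of $\{u=0\}$. Let $w$ be a generization of $w_0$ in this set. Then $\mathrm{ev}(w)$ has order at least $m+m'$ and is a generization of $\psi_{\alpha+\beta}$. By hypothesis it equals $\psi_{\alpha+\beta}$. Hence $\Delta$ has order $\ell$ along it, which forces $q=t^\ell$ at $w$. On the locus where $u=0$ and $q=t^\ell$ one has $R_Q=R[[t]]$, so $\mathrm{ev}$ is a monomorphism there. Therefore $w=w_0$.

\medskip
\noindent{\em Step 3: a third point.} Suppose that $\psi_\alpha$ is not maximal in $\Cont^{\ge m}$. Theorem \ref{csl} gives a morphism $\Omega:\Spec K'[[s,t]]\to X$ with $\Omega^*\fm\subset(t^m)$, whose special arc is $\psi_\alpha$ and whose generic arc is not. After enlarging $K'$, we may assume that it contains $K((u))$ and that $\Omega|_{s=0}$ is the arc of Lemma \ref{family}(ii).

Over $K'$ write $q=t^{\ell_0}q'$ with $q'(0)\ne0$, and put $Q'=(t-u)^{m'}q'$. Let $R=K'[[s]]$. Then $\Delta(\Omega)$ is a unit times a distinguished polynomial $q_s\in R[t]$ of degree $\ell_0$. The polynomials $t^mq_s$ and $Q'$ generate the unit ideal, so
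$$R_{t^mq_sQ'}=K'[[s,t]]\times R_{Q'}.$$
Use $\Omega$ on the first factor and the image of $\gamma$ on the second. Together with $u$ and the polynomial $q_sq'$, this is an $R$-point of $\cW$. Its closed point maps to $w_1$. Its generic point maps to a point $w_2$ with $\mathrm{ev}(w_2)\ne\psi_\alpha$, so $w_2$ is a proper generization of $w_1$.

For large $n$ the images of $w_0,w_1,w_2$ in $T\times\A^n$ are distinct. The local ring of $T\times\A^n$ at the image of $w_0$ therefore has dimension at least two. But that image is a maximal point of $\{u=0\}$, because the projection is flat. This contradicts Krull's principal ideal theorem.
\end{proof}

For $h\ge0$, we say that $\alpha$ is {\em $h$-maximal} if $c(\alpha)>h$ and $\psi_\alpha$ is a maximal point of $\Cont^{\ge c(\alpha)-h}$. We write $\e_i$ for the standard basis vectors.

\begin{Cor}\label{down}
If $\alpha$ is $h$-maximal, then $c_i>h$ whenever $\alpha_i>0$, and every non-zero $\alpha'$ with $0\le\alpha'\le\alpha$ is $h$-maximal.
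\end{Cor}

\begin{proof}
If $\alpha_i>0$ and $c_i\le h$, then $c(\alpha-\e_i)\ge c(\alpha)-h\ge1$, and $\psi_{\alpha-\e_i}$ is a proper generization of $\psi_\alpha$ in $\Cont^{\ge c(\alpha)-h}$. This proves the first assertion, which gives $c(\alpha')>h$. Now apply Proposition \ref{splitting} to $\alpha'$ and $\alpha-\alpha'$, with $m=c(\alpha')-h$.
\end{proof}

\section{Fat irreducible components and periodicity}\label{periodicity}

\begin{Parrafo}\label{setting}
{\bf The setting.} Let $(X,\xi)$ be as in the Introduction, and put $\omega=\ord^{(d)}_X(\xi)$. Take $X'$, $I$ and $b$ as in \ref{facts}(c), extend scalars to $\bar k$, and choose a point over $\xi$, with ideal $\fm$. The new contact loci are obtained from the old ones by the base change $k(\xi)\subset\bar k$. The projection is flat, integral and surjective, so a point is maximal if and only if its image is. Fatness and the orders of $\fm$ and $I$ are preserved too. Thus $\delta_m$ can be computed on $X'_{\bar k}$, and we can treat its irreducible components one at a time.

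Let $Y$ be the disjoint union of log resolutions of $\fm I$ on these components. They exist in characteristic zero by \cite{Hir}, and for $d\le3$ by \cite{CP}. Write
$$\fm\cO_Y=\cO_Y\big(-\textstyle\sum c_iH_i\big),\qquad I\cO_Y=\cO_Y\big(-\sum p_iH_i\big),\qquad j_i=p_i/b-\omega c_i.$$
For a fat arc put $j(\varphi)=r_\varphi-\omega\nu_t(\varphi)$. Then
$$\bar r_\varphi=\omega+\frac{j(\varphi)}{\nu_t(\varphi)},\qquad j(\psi_{Z,\alpha})=\sum\alpha_ij_i.$$
By \ref{facts}(d), all the $j_i$ are non-negative and the set $\Sigma=\{i:j_i=0\}$ is not empty. If $i\in\Sigma$ then $c_i>0$, since $c_i$ and $p_i$ are not both zero. Set
$$N=\lcm\{c_i:i\in\Sigma\},\qquad c=\min\{c_i:i\in\Sigma\}.$$
\end{Parrafo}

\begin{Thm}\label{necessity}
Assume that log resolutions exist in dimension $d$ over $\bar k$, and let $N$ and $c$ be as in \ref{setting}. Then the sequence $\eps_m=\delta_m-\ord^{(d)}_X(\xi)$ is $N$-admissible. One can take $h_m<\max_ic_i$ for all $m$, and $a_m\le(c-1)\ord^{(d)}_X(\xi)$ for all large $m$.
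\end{Thm}

\begin{proof}
Let $P_{j,h}$ be the set of those $m\geq 1$ for which $\Cont^{\ge m}$ has a fat maximal point $\psi$ with $j(\psi)=j$ and $\nu_t(\psi)=m+h$. Such a point is $\psi_{Z,\alpha}$ for an $h$-maximal $\alpha$. By Corollary \ref{down} we have $h<\max c_i$, and $c_i>0$ on the support of $\alpha$. So there are finitely many fat components for each $m$, and
\begin{equation}\label{minimum}
\eps_m=\min\Big\{\frac{j}{m+h}:\ m\in P_{j,h}\Big\}.
\end{equation}

We first bound $j$, as in the proof of \cite[Theorem 7.3]{BEP}. Take $i\in\Sigma$ with $c_i=c$. The arc $\psi_{H_i,\lceil m/c\rceil\e_i}$ lies in $\Cont^{\ge m}$ and has $\Q$-persistence at most $\omega(m+c-1)$. The generic point $\psi$ of a component containing it is fat and satisfies
\begin{equation}\label{bound}
j(\psi)\le\omega(c-1).
\end{equation}
Hence a pair which attains the minimum in \eqref{minimum} has $j\le\omega(c-1)\max c_i$. Only finitely many pairs $(j,h)$ with $P_{j,h}\neq\emptyset$ satisfy this bound, and we discard the others.

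\medskip
\noindent{\em Proof of (A1).} Fix $(j,h)$, and let $m\in P_{j,h}$ be given by $\psi_{Z,\alpha}$. The equation $\sum\alpha_ij_i=j$ bounds $\alpha_i$ for $i\notin\Sigma$. So if $m$ is large, then $\alpha_i>N/c_i$ for some $i\in\Sigma$. By Corollary \ref{down}, the vector $\alpha-(N/c_i)\e_i$ is $h$-maximal, whence $m-N\in P_{j,h}$. On each residue class modulo $N$, the indicator function of $P_{j,h}$ is thus eventually non-increasing, and therefore eventually constant.

It follows that, for large $m$, the set of pairs in \eqref{minimum} depends only on $m$ modulo $N$. Let $(a_m,h_m)$ be the pair with least $j$ and, among those, largest $h$. It attains the minimum when $m$ is large, and $a_m\le\omega(c-1)$ by \eqref{bound}. For the finitely many remaining $m$, let $(a_m,h_m)$ be any pair attaining the minimum.

\medskip
\noindent{\em Proof of (A2).} Let $\psi$ be a maximal point which gives the pair $(a_m,h_m)$. If $m\le n\le m+h_m$, then $\psi$ is also a maximal point of $\Cont^{\ge n}$, so $\delta_n\le\delta_m$. If $n=l(m+h_m)$, then $\psi(t^l)$ is a fat arc of order $n$ with $\bar r=\delta_m$. The generic point of a component of $\Cont^{\ge n}$ containing it has order exactly $n$, and its $\Q$-persistence is no larger. Again $\delta_n\le\delta_m$.

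\medskip
\noindent{\em Proof of (A3).} We have $h_m=h_\infty$ for infinitely many $m$. The corresponding vectors $\alpha$ are $h_\infty$-maximal, and some coordinate $\alpha_i$ with $i\in\Sigma$ is unbounded on them. By Corollary \ref{down}, $h_\infty<c_i\le N$, and $l\e_i$ is $h_\infty$-maximal for every $l\ge1$. As $j_i=0$, this gives $\eps_n=0$ for $lc_i-h_\infty\le n\le lc_i$. Finally, $c_i$ divides $N$.
\end{proof}

\begin{Ex}
Consider the complex surface $x^2y^3=z^6$ of \cite[Example 7.2]{BEP}, for which $\omega=1$. Its normalization is given by $(x,y,z)=(z_1^3,z_2^2,z_1z_2)$. By the computation in that example, an arc along which $z_1$ and $z_2$ have orders $p$ and $q$ satisfies
$$\nu_t=\min\{3p,2q,p+q\},\qquad r=\min\{3p,2q,\tfrac65(p+q)\}.$$
For $m\ge2$ the fat components correspond to the pairs with $3p\ge m$, $2q\ge m$ and $p+q=m$. For $m=1$ the only pair is $(1,1)$. Hence $\eps_m=1/m$ if $m\ge5$ is prime to $6$, and $\eps_m=0$ otherwise.
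\end{Ex}

\begin{Ex}
Let $p>c\ge2$ be coprime, and let $X=\{x^c=y^p\}\subset\A^3_{\mathbb C}$. Then $\omega=p/c$. Each contact locus has one fat component, along whose generic arc $y$ has order $c\lceil m/c\rceil$ and $z$ has order $m$. So $\delta_m=p\lceil m/c\rceil/m$, and the bound on $a_m$ in Theorem \ref{necessity} is attained for $m\equiv1\pmod c$.
\end{Ex}

\section{Toric branches}\label{toric}

From now on $k$ is algebraically closed, of any characteristic, and $d\ge5$. Fix an $N$-admissible sequence $(\eps_m)$, with data $(a_m,h_m)$ which are $N$-periodic for $m\ge m_0$. Put $a^*=\max a_m$ and $h^*=\max h_m$. Choose an integer $D\ge1$ such that each $Da_m$ is either zero or an integer greater than $h^*$. Put $P=m_0+2h^*+1$.

Each branch will be given by a lattice $L\subset\Z^d$ of finite index and by finitely many distinct non-zero integral linear forms. Their minimum is denoted by $o(v)$, and $\sigma=\{o\ge0\}$ will be a $d$-dimensional cone in $\mathbb R_{\ge0}^d$. Let $T$ be the affine toric variety of $(L,\sigma)$, with fixed point $0$. The linear forms are monomials on $T$. They generate an ideal primary to the maximal ideal of $0$, since each facet of $\sigma$ is cut out by one of them. We will group these monomials into $d$ sums $x_1,\dots,x_d$, which generate a reduction of that ideal in $\cO_{T,0}$. Some of the $x_i$ will be called {\em marked}.

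We recall the description of arcs on $T$ from \cite{Ish}. The orders of the monomials along a fat arc define a vector $v\in L\cap\sigma$. The fat arcs with vector $v$ form an irreducible family. Its generic point $\psi_v$ induces the monomial valuation of $v$, which we write $f\mapsto v(f)$. If $v-v'\in\sigma$, then $\psi_v$ is a specialization of $\psi_{v'}$.

The ideal $(x_1,\dots,x_d)$ has order $o(v)$ along every fat arc centered at $0$ with vector $v$. We say that $v\in L$ is {\em $m$-minimal} if $o(v)\ge m$ and $o(v-p)<m$ for all non-zero $p\in L\cap\sigma$. We say that $v$ is {\em balanced} if $v(x_i)=o(v)$ for every marked $x_i$.

\bigskip
\noindent{\bf Periodic branches}
\medskip

Let $m_0\le m_1<m_0+N$, and write $(a,h)=(a_{m_1},h_{m_1})$ and $n=m_1+h$. Put $A=Da$ if $a>0$, and $A=h+1$ if $a=0$. Thus $h<A$ and $h\le h_\infty<N$. With $\one=(1,\dots,1)$, let $L$ consist of the vectors
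$$v=\zeta_1N\one+\zeta_2\big(n\one+A\e_2+A\e_3\big)+\zeta_3\,2NA^2\e_3+\zeta_4(2A\e_2+\e_4)+\sum_{i\ge5}\zeta_i(h+1)\e_i$$
with $\zeta_i\in\Z$. In coordinates,
\begin{equation}\label{coords}
\begin{gathered}
v_1=N\zeta_1+n\zeta_2,\qquad v_2-v_1=A(\zeta_2+2\zeta_4),\qquad v_3-v_1=A(\zeta_2+2NA\zeta_3),\\
v_4-v_1=\zeta_4,\qquad v_i-v_1=(h+1)\zeta_i\quad(i\ge5).
\end{gathered}
\end{equation}
The linear forms are $v_1,\dots,v_d$ and $(P+2)v_1-Pv_3$. Call the corresponding monomials $y_1,\dots,y_d$ and $y'$. Set $x_3=y_3+y'$, and $x_i=y_i$ for $i\ne3$. These generate a reduction, because $y_3^{P+1}-x_3y_3^P+x_1^{P+2}=0$. We mark all the $x_i$ except $x_2$ and $x_3$.

\begin{Lemma}\label{periodic}
On this branch the following hold.
\begin{enumerate}
\item[(i)] Every $m$-minimal $v$ has $o(v)\le m+h$. If $v$ is also balanced, then
$$\eps_m\,o(v)\le\frac aA\big(v(x_2)-o(v)\big).$$
\item[(ii)] If $m\equiv m_1\pmod N$ and $m+h\ge PA$, then $v=(m+h)\one+A\e_2+A\e_3$ is $m$-minimal and balanced, with $o(v)=m+h$ and $\eps_m\,o(v)=a$.
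\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Write $o=o(v)$. Subtracting $(h+1)\e_5\in L\cap\sigma$ lowers $o$ by at most $h+1$, so $o\le m+h$.

Suppose that $v$ is balanced. Then $v_1=o$ and $\zeta_4=0$. With $s=\zeta_2$ we get $v_2-o=sA$, $s\ge0$ and $o\equiv sn\pmod N$. We must show that $\eps_m\le sa/o$. If $N$ divides $o$, then $\eps_m=0$ by (A3). Otherwise $N$ does not divide $s$, so $s\ge1$ and $v_3>o$ by \eqref{coords}. The inequality $(P+2)o-Pv_3\ge o$ then gives $o\ge P$.

If $s=1$, then $m'=o-h$ is at least $m_0$ and is congruent to $m_1$. Since $m'\le m\le m'+h$, condition (A2) gives $\eps_m\le\eps_{m'}=a/o$.

If $s\ge2$, then subtracting $2A\e_2+\e_4\in L\cap\sigma$ lowers $o$ by at most one, so $m=o$. For large $n'\equiv n\pmod N$ we have $sn'\equiv m$, and (A2) applied to $n'-h$ gives
$$\frac{a_m}{sn'+h_m}=\eps_{sn'}\le\eps_{n'-h}=\frac a{n'}.$$
Letting $n'\to\infty$ yields $a_m\le sa$. Hence $\eps_m\le sa/o$.

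(ii) The vector $v$ lies in $L$, and the last linear form takes the value $2(m+h)-PA\ge m+h$ on it. So $o(v)=m+h$ and $v$ is balanced. Also $m\ge m_0$, whence $\eps_m=a/(m+h)$.

Let $p\in L\cap\sigma$ satisfy $o(v-p)\ge m$, and let $\zeta_i$ now denote its coefficients. Then $0\le p_i\le h$ for $i\ne2,3$, and $0\le p_2\le A+h$. From $0\le Pp_3\le(P+2)p_1$ and $P>2h$ we get $-h\le p_3-p_1\le0$. Since $h<A$, formulas \eqref{coords} give
$$\zeta_2+2NA\zeta_3=0,\qquad\zeta_2+2\zeta_4\in\{0,1\},\qquad|\zeta_4|<A,\qquad\zeta_i=0\quad(i\ge5).$$
By parity $\zeta_2+2\zeta_4=0$, so $\zeta_4=NA\zeta_3$. This forces $\zeta_2=\zeta_3=\zeta_4=0$. Finally $0\le N\zeta_1\le h<N$, so $p=0$.
\end{proof}

\noindent{\bf Initial branches}
\medskip

These take care of the finitely many levels which Lemma \ref{periodic}(ii) does not reach. Let $m_1\ge1$, and write $h=h_{m_1}$ and $n=m_1+h$. Assume that $d\ge n+3$, and let $\Lambda\ge2n$ be a multiple of $N$. Put
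$$L=\{v\in\Z^d:\ v_i\equiv v_1+\dots+v_n\pmod{h+1}\ \text{ for }n+2\le i\le d-1\}.$$
Let $y_i$ be the monomial given by the coordinate $v_i$, and set
$$x_i=y_i^\Lambda+\frac{y_1\cdots y_{n+1}}{y_i}\quad(i\le n+1),\qquad x_i=y_i\quad(n+2\le i\le d-1),\qquad x_d=y_d^\Lambda.$$
The linear forms are those of the monomials just displayed, so $\sigma=\mathbb R^d_{\ge0}$. We mark all the $x_i$ except $x_d$.

To see that the $x_i$ generate a reduction, take a discrete valuation centered at $0$, with vector $v$. Suppose that both terms of some $x_i$, $i\le n+1$, have the least value among the monomials of $x_1,\dots,x_{n+1}$. Then $v_i$ is both the least and the largest of $v_1,\dots,v_{n+1}$, and $\Lambda v_i=nv_i$, which is absurd. So that least value is the value of one of $x_1,\dots,x_{n+1}$, and the valuative criterion applies.

\begin{Lemma}\label{initial}
On this branch the following hold.
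\begin{enumerate}
\item[(i)] Every $m$-minimal $v$ has $o(v)\le m+h$. If $v$ is also balanced, then $\eps_m\le\eps_{m_1}$, and $\eps_m=0$ unless $v(x_d)>o(v)$.
\item[(ii)] The vector $v$ with $v_i=n$ for $n+2\le i\le d-1$, and $v_i=1$ otherwise, is $m_1$-minimal and balanced, with $o(v)=n<v(x_d)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Write $o=o(v)$. Subtracting $(h+1)\e_{n+2}$ shows that $o\le m+h$. Suppose that $v$ is balanced, and put $s=v_1+\dots+v_{n+1}$. Then $\min\{\Lambda v_l,s-v_l\}=o$ for all $l\le n+1$. Let $v_i$ be the largest of $v_1,\dots,v_{n+1}$. Since $s-v_i\le nv_i<\Lambda v_i$, we have $o=s-v_i$.

If $v_i=1$, then $o=n<v(x_d)$ and $m_1\le m\le n$. So $\eps_m\le\eps_{m_1}$ by (A2).

If $v_i\ge2$, then $\Lambda(v_i-1)\ge nv_i\ge o$. One of the vectors $\e_i$ and $\e_i+\e_{n+2}+\dots+\e_{d-1}$ lies in $L$, and subtracting it lowers $o$ by at most one. Thus $m=o$. If $v(x_d)=o$, or if $v_l<v_i$ for some $l\le n+1$, then $\Lambda$ divides $m$, and $\eps_m=0$ by (A3). Otherwise $m=nv_i$, and $\eps_m\le\eps_{m_1}$ by (A2).

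(ii) Only minimality needs proof. Let $v'\in L$ satisfy $v'\le v$ and $o(v')\ge m_1\ge1$. Its first $n+1$ coordinates and its last one must equal $1$. The others lie between $n-h$ and $n$, and are congruent to $n$ modulo $h+1$. So $v'=v$.
\end{proof}

\noindent{\bf The auxiliary branch}
\medskip

Let $\Lambda$ be a positive multiple of $N$. Take $T=\A^d$, with $x_1=y_1^\Lambda$, $x_2=y_2^\Lambda$ and $x_i=y_i$ for $i\ge3$. Only $x_1$ is marked. The unique $m$-minimal vector is
$$(\lceil m/\Lambda\rceil,\lceil m/\Lambda\rceil,m,\dots,m),$$
and it has $o=m$. It is balanced only when $\Lambda$ divides $m$, and then $\eps_m=0$. The role of this branch is to provide $\Lambda$-th roots of $x_1$ and $x_2$.

\section{Prescribing the values of the $\Q$-persistence}\label{realization}

\begin{Thm}\label{sufficiency}
Let $k$ be algebraically closed and let $(\eps_m)$ be admissible. For every large $d$, and then for every large $\omega\in\Q$, there are a $d$-dimensional variety $X$ over $k$ and a singular closed point $\xi$ of maximum multiplicity such that $\ord^{(d)}_X(\xi)=\omega$ and $\delta_m=\omega+\eps_m$ for all $m\ge1$. If the last equality is only required for large $m$, then any $d\ge5$ can be used.
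\end{Thm}

We will glue the branches of Section \ref{toric} at their fixed points. The gluing does not change the fat components, and its thickness determines the $\Q$-persistence.

\begin{Parrafo}\label{data}
{\bf The data.} Take the $N$ periodic branches, the auxiliary branch, and one initial branch for each $m$ not covered by Lemma \ref{periodic}(ii). Let $d$ be large enough for the initial branches. We denote the branches by $T_\lambda$, with $T_0$ the auxiliary one, and put $\cO_\lambda=\cO_{T_\lambda,0}$. If $T_\mu$ is an initial branch, $m_\mu$ denotes its level.

For each $\lambda$ choose a basis $\ell_{\lambda,1},\dots,\ell_{\lambda,d}$ of linear forms on $\A^d$. Write $\ell_0=\ell_{0,1}$ and $\ell_*=\ell_{0,2}$. We require that $\ell_{\lambda,2}=\ell_*$ for the periodic branches with $a>0$, that there be no other repetitions, and that any $d$ distinct forms be linearly independent. Map $T_\lambda$ to $\A^d$ so that $\ell_{\lambda,i}$ pulls back to $x_i$. A form is {\em marked} if it corresponds to a marked $x_i$.

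A chosen form $\ell$ which is not in the basis of $T_\lambda$ involves all the $x_i$ with non-zero coefficients. Hence, for every monomial valuation $v$ on $T_\lambda$,
\begin{equation}\label{general}
v(\ell)=o(v).
\end{equation}

Fix an integer $C\ge\max\{1,a^*(1+h^*)\}$. On any branch, an $m$-minimal vector satisfies
\begin{equation}\label{C}
\eps_m\,o(v)\le\frac{a^*}{m}(m+h^*)\le C.
\end{equation}
For a valuation $w$ centered at the origin of $\A^d$, set
\begin{multline}\label{Phi}
\Phi(w)=C\sum_{\ell\text{ marked}}w(\ell)+\frac{w(\ell_*)}{D}+\tau\,w(\ell_0)\\
+\sum_{\mu\text{ initial}}\min\big\{Cw(\ell_{\mu,d}),\,(C+\eps_{m_\mu})w(\ell_0)\big\}.
\end{multline}
Here $\tau\in\Q$ is chosen so that $\Phi(w)=\omega$ when all the forms have value $1$. We take $\omega$ so large that $\tau\ge0$ and $\omega\ge1+DC$. Then we take $\Lambda$ large, and divisible by $N$, by $D$ and by the denominators of $\tau$ and of the $\eps_{m_\mu}$.

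Expanding the minima gives $\Phi(w)=\min_\iota w(g_\iota)$ for finitely many monomials $g_\iota$ in the chosen forms. Only $\ell_0$ and $\ell_*$ have fractional exponents, so the $g_\iota$ are regular functions on $T_0$. Let $\fn$ be the ideal of the origin of $\A^d$, fix an integer $R\ge\omega+a^*$, and put
$$\fc_0=(g_\iota)_\iota+\fn^R\cO_0,\qquad\fc_\lambda=\fn^R\cO_\lambda\quad(\lambda\ne0).$$
Each $\fc_\lambda$ has finite colength and is contained in $\fn\cO_\lambda$.
\end{Parrafo}

\begin{Parrafo}\label{gluing}
{\bf The variety $X$.} We first find an affine variety $W$ with distinct points $w_\lambda$ whose local rings are the $\cO_\lambda$. Each $T_\lambda$ has a birational morphism $\beta_\lambda$ to an affine space, given by a basis of the character lattice contained in $\sigma^\vee$. After general translations, the points $\beta_\lambda(0)$ are distinct, and each lies in an open set over which all the other $\beta_\mu$ are isomorphisms. We take for $W$ the dominant component of the fiber product of the $\beta_\lambda$.

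Let $\fc$ be the kernel of the surjection $k[W]\to\prod\cO_\lambda/\fc_\lambda$. The maps $T_\lambda\to\A^d$ of \ref{data} give a homomorphism $k[\A^d]\to\prod\cO_\lambda/\fc_\lambda$. Let $\mathcal A\subset k[W]$ be the preimage of its image. This subalgebra has finite codimension, so it is finitely generated. Put $X=\Spec\mathcal A$. The morphism $W\to X$ is finite and birational, the $w_\lambda$ form the fiber over a single point $\xi$, and $\fm_\xi\cO_\lambda=\fn\cO_\lambda$. The point $\xi$ has maximum multiplicity in a neighborhood of itself, and restricting to that neighborhood does not change the contact loci.
\end{Parrafo}

\begin{Lemma}\label{components}
The fat maximal points of $\Cont^{\ge m}(\fm_\xi)$ are the images of the arcs $\psi_v$, where $v$ is $m$-minimal on some branch.
\end{Lemma}

\begin{proof}
A fat arc of order at least $m$ lifts to one of the branches. There it is a specialization of $\psi_v$ for some $m$-minimal $v$. So every fat maximal point has the stated form.

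Conversely, let $v$ be $m$-minimal on $T_\lambda$, and let $\varphi\in\Cont^{\ge m}(\fm_\xi)$ be a generization of the image of $\psi_v$. Their valuations satisfy $\val_\varphi\le v$ on $\mathcal A$. Apply this to $gf^l$, where $0\ne g\in\fc$ and $f\in k[W]$, and let $l\to\infty$. We obtain $\val_\varphi\le v$ on $k[W]$. Hence the lift of $\varphi$ is centered at $w_\lambda$, and its vector $v'$ satisfies $v-v'\in\sigma$. By minimality $v'=v$. Then $\varphi$ is also a specialization of the image of $\psi_v$, so the two points coincide.
\end{proof}

\begin{Lemma}\label{persistence}
Let $\varphi$ be a fat arc centered at $\xi$, and let $x(t)$ be its image in $\A^d$. For $\rho\in\Q_{>0}$, let $w_\rho$ be the $t$-adic valuation along $x(t)+t^\rho Z$, where $Z=(Z_1,\dots,Z_d)$ are indeterminates. Then $w_\rho(\ell)=\min\{\val_\varphi(\ell),\rho\}$ for every non-zero linear form $\ell$, and
$$r_\varphi\ge\rho\iff\min\{\Phi(w_\rho),\,R\,w_\rho(\fn)\}\ge\rho.$$
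\end{Lemma}

\begin{proof}
The first assertion is clear. The maps $T_\lambda\to\A^d$ are quasi-finite at $0$. So, over a suitable connected \'etale neighborhood $\Spec S$ of the origin, there are finite $S$-algebras $B_\lambda$ which are domains, have a single point over the origin, and have there the same henselization as $\cO_\lambda$. Consider
$$B=S+\bigoplus_\lambda\fc_\lambda B_\lambda\ \subset\ \prod_\lambda B_\lambda.$$
It has a single point over the origin, and its henselization there is that of $\cO_{X,\xi}$. Since $\fc_\lambda\subset\fn\cO_\lambda$, the ideal $\fn B$ is a reduction of the maximal ideal. The multiplicity of $B$ is therefore its rank over $S$, and we can compute $r_\varphi$ by \ref{facts}(a) and (b).

As generators of $B$ we take the elements $\theta=gg'$, placed in a single factor $B_\lambda$. Here $g'$ runs over finitely many generators of the $S$-module $B_\lambda$, including $1$. The element $g$ is a monomial of degree $R$ in coordinates of $\A^d$ or, if $\lambda=0$, one of the $g_\iota$. As there are at least two branches, the roots of the minimal polynomial $f_\theta$ are $0$ and the conjugates of $gg'$. Extend $w_\rho$ to an algebraic closure. Since $g^\Lambda\in S$ and $g'$ is integral over $S$, the least value of a root of one of the $f_\theta$ is $\min\{\Phi(w_\rho),Rw_\rho(\fn)\}$.

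By \ref{facts}(b) and Taylor's formula, $r_\varphi\ge\rho$ if and only if, for every $\theta$, the polynomial
$$t^{-\rho\deg f_\theta}\,f_\theta\big(x(t)+t^\rho Z,\ \varphi(\theta)+t^\rho U\big)$$
has coefficients of non-negative order. This polynomial is monic in $U$. So the condition says that each root of $f_\theta(x(t)+t^\rho Z,\,\cdot\,)$ differs from $\varphi(\theta)$ by an element of order at least $\rho$. Since $0$ is a root, this holds exactly when $\varphi(\theta)$ and all the roots have order at least $\rho$. The condition on the roots implies the one on $\varphi(\theta)$, as one sees by setting $Z=0$ in the coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficiency}]
We first show that $\delta_m\ge\omega+\eps_m$. Let $v$ be $m$-minimal on some branch. Put $o=o(v)$ and $\rho=(\omega+\eps_m)o$, and let $w_\rho$ be the valuation attached to $\psi_v$. Then $Rw_\rho(\fn)=Ro\ge\rho$. By Lemmas \ref{components} and \ref{persistence}, it suffices to prove that
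$$\Phi(w_\rho)-\omega o\ge\eps_mo.$$
All the forms have $w_\rho(\ell)\ge o$, and $\Phi(w_\rho)$ would equal $\omega o$ if these were equalities. So it is enough to find one term of \eqref{Phi} which exceeds its value in that case by $\eps_mo$. We may assume that $\eps_m>0$. Note that $\rho-o\ge DC$, and recall \eqref{C}.
\begin{itemize}
\item If $v$ is not balanced, then a marked form has $w_\rho(\ell)\ge o+1$. Its term gains at least $C\ge\eps_mo$.
\item If $v$ is balanced on a periodic branch, then Lemma \ref{periodic}(i) gives $a>0$ and $v(\ell_*)-o\ge D\eps_mo$. The term of $\ell_*$ gains at least $\min\{\eps_mo,C\}=\eps_mo$.
\item If $v$ is balanced on an initial branch $T_\mu$, then Lemma \ref{initial}(i) gives $v(\ell_{\mu,d})>o$ and $\eps_m\le\eps_{m_\mu}$. The term of $\mu$ gains at least $\min\{C,\eps_{m_\mu}o\}\ge\eps_mo$.
\end{itemize}
On the auxiliary branch $v$ cannot be balanced, because $\eps_m>0$. This proves the lower bound.

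For the upper bound, Lemma \ref{persistence} gives $r_{\psi_v}\le\Phi(v)$ for every $m$-minimal $v$, since $w_\rho(\ell)\le v(\ell)$. Let $v$ be the $m$-minimal vector supplied by Lemma \ref{periodic}(ii) or by Lemma \ref{initial}(ii), and put $o=o(v)$. Since $v$ is balanced, \eqref{general} shows that all the forms appearing in \eqref{Phi} have value $o$, with at most one exception.
\begin{itemize}
\item On a periodic branch with $a=0$ there is no exception, and $\eps_m=0$.
\item On a periodic branch with $a>0$ we have $v(\ell_*)=o+Da$. The gain is $a=\eps_mo$.
\item On an initial branch $T_\mu$ we have $v(\ell_{\mu,d})>o$. By \eqref{C}, the gain is $\eps_mo$.
\end{itemize}
In each case $\Phi(v)=(\omega+\eps_m)o$. Therefore $\delta_m=\omega+\eps_m$ for all $m$, and Theorem \ref{source} gives $\ord^{(d)}_X(\xi)=\lim\delta_m=\omega$.

If the initial branches are omitted, the construction works for every $d\ge5$. The lower bound still holds for all $m$, and the upper bound holds for all large $m$.
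\end{proof}

\begin{Ex}
The shift $h_m$ cannot be removed from Theorem \ref{necessity}. Let $(a_m,h_m)$ be $(1,1)$, $(1,0)$, $(0,1)$, $(0,0)$ for $m\equiv1,2,3,0\pmod4$, respectively. The resulting sequence is $4$-admissible. So there is a singularity with $\delta_m-\ord^{(d)}_X(\xi)=1/(m+1)$ for all $m\equiv1\pmod4$.
\end{Ex}

\begin{Cor}\label{sets}
A set $M$ of positive integers equals $\{m:\delta_m=\ord^{(d)}_X(\xi)\}$ for some complex singularity $(X,\xi)$ if and only if it satisfies {\rm(M1)}, {\rm(M2)} and {\rm(M3)} for some integers $N>h\ge0$.
\end{Cor}

\begin{proof}
Necessity follows from Theorem \ref{necessity}, with $h=h_\infty$ and $n=m+h_m$.

Conversely, put $(a_m,h_m)=(1,0)$ if $m\notin M$. If $m\in M$, put $(a_m,h_m)=(0,n-m)$, where $n$ is the least integer as in (M3). By (M1), whether all the multiples of a large $n$ lie in $M$ depends only on $n$ modulo $N$. So these data are eventually $N$-periodic, and $h_\infty\le h$. The associated sequence is $0$ on $M$ and $1/m$ elsewhere. It satisfies (A2) by (M3), and (A3) by (M2). Now apply Theorem \ref{sufficiency}.
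\end{proof}

\begin{Ex}
The integers congruent to $0$, $5$ or $9$ modulo $10$ satisfy the conditions with $N=10$ and $h=1$. Suppose instead that the large elements of $M$ are those congruent to $0$, $4$ or $5$. Then (M2) forces $h=0$. By (M3), $M$ would contain $2m$ for all large $m\equiv4\pmod{10}$, which is false.
\end{Ex}

\end{document}
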